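\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}

\title[Restrictions of quantum ergodic eigenfunctions]
{A short proof of the $L^p$ restriction bounds for quantum ergodic eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hezari's improved $L^p$ bounds for the restrictions
of a full density subsequence of eigenfunctions to a submanifold: a logarithmic
gain in negative curvature, and a gain of $o(1)$ for ergodic geodesic and
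billiard flows. Given quantum ergodicity and elliptic regularity, the proof
consists of one divergence identity and the inequalities of Chebyshev and
H\"older. It uses neither the wave equation nor the restriction theorems of
Burq--G\'erard--Tzvetkov, Hu and Chen--Sogge, and in many cases it gains a
power of the eigenvalue. The same identity yields Hezari's sup norm bounds up
to the boundary.

We also prove his conditional theorem with a cutoff function in place of the
wave equation. This recovers the independence of the subsequence from the
submanifold.
\end{abstract}

\maketitle

\section{Introduction}

When the geodesic flow of a compact manifold is ergodic, almost all members of
an eigenbasis spread their $L^2$ mass evenly \cite{Sh,Ze,CdV}. The same is true
for ergodic billiards \cite{ZZ}, and in negative curvature it persists on balls
of logarithmically shrinking radius \cite{Han,HR1}. Hezari--Rivi\`ere
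\cite{HR1} and Sogge \cite{So16} turned this information into better $L^p$
bounds, and Hezari \cite{He} did so for $L^p$ norms on submanifolds. The aim of
this article is to give a simpler proof of his main result,
\cite[Theorems 1.3 and 1.4]{He}.

The proof in \cite{He} starts from the spectral cluster estimates of
\cite{BGT,Hu,ChSo}, which rest on parametrices and oscillatory integrals. It
localizes them with the wave operator and sums over a covering. For billiards
it also compares the wave kernels of two manifolds. We need none of these
steps. We bound the $L^\infty$ norm by integrating by parts, bound the $L^2$
norm on the submanifold by averaging over the spectrum, and interpolate. The
whole proof is in Sections \ref{sec:local} and \ref{sec:global}.

Throughout, $(X,g)$ is a compact connected Riemannian manifold of dimension
$n\ge2$. Its boundary is empty or piecewise smooth, with singular part
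$\mathcal S$ (see Section \ref{sec:PS}). We write $\Delta$ for the nonnegative
Laplacian, with Dirichlet or Neumann conditions, and fix an orthonormal basis
$\{\psi_j\}_{j\in\N}$ of eigenfunctions with eigenvalues
$\la_1\le\la_2\le\cdots$. By $\Sigma$ we denote a compact smooth submanifold of
$X\setminus\partial X$ or of $\partial X\setminus\mathcal S$, of dimension
$k\le n-1$, possibly with boundary. A set $S\subset\N$ has \emph{full density}
if $\#(S\cap[1,J])/J\to1$.

\subsection{Main tool: local sup norm estimates}

The only local estimate that we need is a pointwise one.

\begin{lem}\label{lem:sup}
For each compact $F\subset X\setminus\mathcal S$ there are $r^*,C>0$ such that
every eigenfunction $\psi$ with eigenvalue $\la\ge1$ satisfies
\[
|\psi(x)|+\la^{-\frac12}|\nabla\psi(x)|
\le C r^{-\frac12}\la^{\frac{n-1}4}\|\psi\|_{L^2(B_r(x))},
\qquad x\in F,\quad \la^{-\frac12}\le r\le r^*.
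\]
\end{lem}

Equidistribution enters through the condition
\begin{equation}\label{mass}
\|\psi\|^2_{L^2(B_r(x))}\le Kr^n\qquad\text{for all }x\in\Sigma .
\end{equation}
Our first theorem converts it into a restriction bound, with no hypothesis on
spectral clusters.

\begin{theo}\label{thm:avg}
Let $1\le\omega_j\to\infty$. There are $r^*>0$ and $S\subset\N$ of full density
with the following property. If $j\in S$ and $\psi_j$ satisfies \eqref{mass}
for some $r\in[\la_j^{-1/2},r^*]$, then
\[
\|\psi_j\|_{L^p(\Sigma)}\le C\omega_j\,(r^2\la_j)^{\frac{n-1}4-\frac{n-1}{2p}},
\qquad 2\le p\le\infty,
\]
where $C$ depends only on $(X,g)$, $\Sigma$ and $K$.
\end{theo}

The exponents to be improved upon are
\[
\delta(n,k,p)=
\begin{cases}
\frac{n-1}8-\frac{n-2}{4p} & \text{if }k=n-1\text{ and }2\le p<\frac{2n}{n-1},\\[3pt]
\frac{n-1}4-\frac{k}{2p} & \text{otherwise},
\end{cases}
\]
and, for curved hypersurfaces,
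\[
\tilde\delta(n,p)=\tfrac{n-1}6-\tfrac{2n-3}{6p},\qquad 2<p<\tfrac{2n}{n-1}.
\]
Theorem \ref{thm:avg} gives both parts of the main result of \cite{He} at once.

\begin{theo}\label{thm:neg}
Suppose that $X$ has no boundary and has negative sectional curvature. Given
$\Sigma$ and $\epsilon>0$, there are $C$ and $S\subset\N$ of full density such
that
\[
\|\psi_j\|_{L^p(\Sigma)}\le
C(\log\la_j)^{-\frac1{2n}\left(\frac{n-1}2-\frac kp\right)+\epsilon}\,
\la_j^{\delta(n,k,p)},\qquad j\in S,\quad 2\le p\le\infty .
\]
If $k=n-1$ and $2<p<\frac{2n}{n-1}$, one may replace $\delta$ by $\tilde\delta$.
\end{theo}

\begin{theo}\label{thm:erg}
Suppose that the geodesic flow of $X$, or its billiard flow if
$\partial X\ne\emptyset$, is ergodic. Given $\Sigma$, there is $S\subset\N$ of
full density along which
\[
\|\psi_j\|_{L^p(\Sigma)}=o\big(\la_j^{\delta(n,k,p)}\big)
\qquad\text{for every }2\le p\le\infty .
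\]
If $k=n-1$ and $2<p<\frac{2n}{n-1}$, one may replace $\delta$ by $\tilde\delta$.
\end{theo}

These statements are somewhat stronger than those of \cite{He}. No pair $(k,p)$
is excluded, $\tilde\delta$ requires no curvature of $\Sigma$, and $\Sigma$ may
lie in the boundary.

\subsection{Improved sup norms}

Since Lemma \ref{lem:sup} holds up to the regular part of the boundary, it also
gives \cite[Theorem 1.5]{He}, without the cluster bounds of \cite{So02,Xu}.

\begin{theo}\label{thm:sup}
If the billiard flow of $X$ is ergodic, there are $S\subset\N$ of full density
and $\varepsilon_j\to0^+$ such that, along $S$,
\[
\sup_{d(x,\mathcal S)\ge\varepsilon_j}
\Big(|\psi_j(x)|+\la_j^{-\frac12}|\nabla\psi_j(x)|\Big)
=o\big(\la_j^{\frac{n-1}4}\big).
\]
\end{theo}

In \cite{He} this is applied to count nodal domains. We do not revisit that
application.

\subsection{Subsequences independent of the submanifold}

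The set $S$ in Theorem \ref{thm:avg} depends on $\Sigma$. The theorems of
\cite{He} allow this, but \cite[Remark 1.9]{He} adds that one set serves for
all $\Sigma$. That refinement comes from the conditional results
\cite[Lemma 1.1 and Theorem 1.2]{He}, which we prove separately in Section
\ref{sec:cutoff} by multiplying the eigenfunction by a cutoff function.

Let $Y$ be either $X$, if $\partial X$ is smooth or empty, or the closed
manifold $\tilde X\supset X$ of Section \ref{sec:PS}, if
$\Sigma\cap\partial X=\emptyset$. Let $\Pi_\la$ be the spectral projection of
$\sqrt{\Delta}$ on $Y$ to the interval $[\sqrt\la,\sqrt\la+1]$.

\begin{theo}\label{thm:cond}
Let $2\le p\le\infty$ and $\delta\ge0$, and suppose that
\begin{equation}\label{cluster}
\|\Pi_\la\|_{L^2(Y)\to L^p(\Sigma)}\le C_0\la^\delta\qquad\text{for all }\la\ge1 .
\end{equation}
Let $\psi$ be an eigenfunction on $X$ with eigenvalue $\la\ge1$, and let
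$\la^{-1/2}\le r\le r^*$. Then
\begin{equation}\label{localLp}
\|\psi\|_{L^p(\Sigma\cap B_{r/2}(x))}\le
Cr^{-\frac12}\la^\delta\|\psi\|_{L^2(B_r(x))},\qquad x\in\Sigma .
\end{equation}
If \eqref{mass} holds as well, then
$\|\psi\|_{L^p(\Sigma)}\le CK^{\frac12}r^{\frac{n-1}2-\frac kp}\la^\delta$.
Here $r^*>0$ depends only on the manifolds $X$, $Y$ and $\Sigma$, while $C$ may
also depend on $p$, $\delta$ and $C_0$.
\end{theo}

\begin{cor}\label{cor:unif}
Consider the interior submanifolds $\Sigma$ and the exponents $p,\delta$ for
which \eqref{cluster} holds on $\tilde X$. For these,
$\|\psi_j\|_{L^p(\Sigma)}=O(\la_j^\delta)$ with no dynamical assumption. Under
the hypothesis of Theorem \ref{thm:neg} or Theorem \ref{thm:erg}, a single set
$S$ gives the conclusion of that theorem, with exponent $\delta$, for all of
them with $(k,p)\ne(n-1,2)$.
\end{cor}

On a closed manifold, \eqref{cluster} holds with $\delta(n,k,p)$ whenever
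$(k,p)\ne(n-2,2)$, and with $\tilde\delta(n,p)$ for hypersurfaces with definite
second fundamental form \cite{BGT,Hu}. For $(n,k,p)=(3,1,2)$ it holds with
$\delta=\frac14$ on geodesics \cite{ChSo}.

\subsection{Remarks}

\begin{rema}
The proofs of Theorems \ref{thm:neg} and \ref{thm:erg} give the bound
$C\la_j^{\frac{n-1}4-\frac{n-1}{2p}}\log\la_j$. This saves a power of $\la_j$
unless $p=\infty$, or $k=n-1$ and $p\ge\frac{2n}{n-1}$.
\end{rema}

\begin{rema}
Wang and Zhang \cite{WZ} have shown that for $(k,p)=(n-2,2)$ the estimate
\eqref{cluster} with $\delta=\frac14$ fails for some smooth $\Sigma$, already
when $n=3$. So at this endpoint the argument of \cite{He}, like Corollary
\ref{cor:unif}, covers only those $\Sigma$ for which \eqref{cluster} holds.
Theorems \ref{thm:neg} and \ref{thm:erg} cover every $\Sigma$.
\end{rema}

\begin{rema}
The statement of Lemma \ref{lem:sup} is known: it is proved with the wave
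equation in \cite{So16} (for $|\psi|$ on closed manifolds) and in
\cite[Section 4]{He}. The argument closest to ours is that of Christianson and
Toth \cite{CT}. They obtain Grieser's bound \cite{Gr} from elliptic estimates
and a bound for the mass of small balls, proved by microlocal factorization.
They also mention a Rellich-type argument for convex planar domains. Our
divergence identity is the classical one of Rellich, with the multiplier of
Morawetz and Ludwig \cite{ML}. Such multipliers were used to control the energy
of a ball divided by its radius by Perthame and Vega \cite{PV}.
\end{rema}

\begin{rema}
That the Weyl law controls $\|\psi_j\|_{L^2(\Sigma)}$ for almost all $j$ is
observed in the introduction of \cite{HR2}; see also \cite[Section 2]{DZ}.
Interpolation is suggested in \cite[Remark 1.9]{He}, between quantum ergodic
restriction theorems at $p=2$ and the results of that paper at
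$p=\frac{2n}{n-1}$. Our point is that the elementary bounds at $p=2$ and
$p=\infty$ already suffice. In Section \ref{sec:cutoff}, treating a cut-off
eigenfunction as a quasimode is an idea from \cite{HR1}, and summing clusters
by Cauchy--Schwarz is as in \cite{So16}.
\end{rema}

\subsection{Background on quantum ergodicity}

We quote the same two dynamical results as \cite{He}.
\begin{itemize}
\item[(QE1)] \cite{Sh,Ze,CdV,ZZ}. If the geodesic or billiard flow is ergodic,
there is a set $S_0$ of full density along which the probability measures
$|\psi_j|^2dv$ converge weakly on $X$ to $dv/\Vol(X)$.
\item[(QE2)] \cite[Lemma 3.1]{HR1}. If $X$ is closed and negatively curved and
$0<\kappa<\frac1{2n}$, there are $K$ and a set $S_0$ of full density such that,
with $r_j=(\log\la_j)^{-\kappa}$,
\begin{equation}\label{massj}
\sup_{x\in X}\|\psi_j\|^2_{L^2(B_{r_j}(x))}\le Kr_j^n
\qquad\text{for all large }j\in S_0 .
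\end{equation}
\end{itemize}

\subsection{Manifolds with piecewise smooth boundary}\label{sec:PS}

As in \cite{He}, $X$ is the closure of a connected Lipschitz domain in a closed
smooth Riemannian manifold $\tilde X$, with $\tilde X=X$ if
$\partial X=\emptyset$. The boundary consists of finitely many smooth
hypersurface pieces and a closed set $\mathcal S$, which is contained in
finitely many compact submanifolds of codimension at least two. Distances are
measured in $\tilde X$, and $B_r(x)=\{y\in X: d(x,y)<r\}$.

\section{Proof of local sup norm estimates}\label{sec:local}

From now on $h=\la^{-1/2}\le1$, the number $r^*\le1$ is sufficiently small, and
constants are independent of $\la$, $r$ and $x$.

We first record what elliptic regularity gives at the scale $h$. Let $f$ be a
linear combination of eigenfunctions with eigenvalues at most $\la$. Its usual
extension $U(\cdot,t)=\cosh(t\sqrt\Delta)f$ is harmonic on $X\times\R$ and
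satisfies the boundary condition. The interior and boundary estimates for
harmonic functions (see \cite[Chapter 5]{Ta}), rescaled by $h$, read
\[
h^{2m}|\nabla^mf(x)|^2\le C_mh^{-n-1}\int_{-h}^h\int_{B_{h/4}(x)}|U|^2\,dv\,dt,
\qquad m\ge0,
\]
uniformly for $x$ in a compact subset of $X\setminus\mathcal S$. For an
eigenfunction $\psi$ with eigenvalue $\la$ this gives
\begin{align}
h^{2m}|\nabla^m\psi(x)|^2&\le C_mh^{-n}\|\psi\|^2_{L^2(B_{h/4}(x))},\label{E1}\\
h^m\|\nabla^m\psi\|_{L^2(B_{3r/4}(x))}&\le C_m\|\psi\|_{L^2(B_r(x))},
\qquad h\le r\le r^*,\label{E2}
\end{align}
where \eqref{E2} follows from \eqref{E1} by integration and Fubini's theorem.
For general $f$ it gives $|f(x)|^2\le Ch^{-n}\|f\|_{L^2(X)}^2$. Choosing
$f=\sum_{\la_j\le\la}\overline{\psi_j(x)}\psi_j$, we obtain
\begin{equation}\label{E3}
\sum_{\la_j\le\la}|\psi_j(x)|^2\le C\la^{\frac n2}.
\end{equation}

We now prove Lemma \ref{lem:sup} away from the boundary. This is all that is
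needed for interior submanifolds, and hence for
\cite[Theorems 1.3 and 1.4]{He}. The boundary is treated in Section
\ref{sec:bdry}.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:sup} when $F\cap\partial X=\emptyset$}]
We may assume that $\psi$ is real. For a vector field $Z$ put
\begin{gather*}
q=h^2|\nabla\psi|^2+\psi^2,\qquad L=h^2|\nabla\psi|^2-\psi^2,\\
V=2h^2(Z\psi)\nabla\psi-LZ+(n-1)h^2\psi\nabla\psi .
\end{gather*}
Since $h^2\dv\nabla\psi=-\psi$, we have
\[
\dv\big(2h^2(Z\psi)\nabla\psi\big)
=2h^2\langle\nabla_{\nabla\psi}Z,\nabla\psi\rangle+ZL,
\qquad \dv(h^2\psi\nabla\psi)=L,
\]
and therefore
\[
\dv V=2h^2\langle\nabla_{\nabla\psi}Z,\nabla\psi\rangle+(n-1-\dv Z)L .
\]
Take $Z=\sum y_i\partial_{y_i}$ in normal coordinates $y$ centered at $x$, so
that $\nabla Z=I+O(|y|)$. Note that $2h^2|\nabla\psi|^2-L=q$, and that the
vector $2(Z\psi)\nabla\psi-|\nabla\psi|^2Z$ has length $|\nabla\psi|^2|Z|$.
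Hence
\begin{equation}\label{V}
\dv V=(1+O(|y|))\,q,\qquad |V|\le(|Z|+nh)\,q .
\end{equation}
Let $E(\rho)=\int_{B_\rho(x)}q$. For $\rho\le\min\{r^*,d(x,\partial X)\}$, the
divergence theorem gives
\begin{equation}\label{ODE}
(1-C\rho)E(\rho)\le(\rho+nh)E'(\rho).
\end{equation}
Thus $e^{C\rho}E(\rho)/(\rho+nh)$ is nondecreasing. Writing
$Q(x,\rho)=(\rho+nh)^{-1}\int_{B_\rho(x)}q$, we conclude that
\begin{equation}\label{mono}
Q(x,s)\le CQ(x,t),\qquad 0<s\le t\le r^*,
\end{equation}
provided that $t\le d(x,\partial X)$. This holds for $x\in F$ once
$r^*\le d(F,\partial X)$. Now \eqref{E1}, \eqref{mono} and \eqref{E2}, in this
order, give
\begin{equation}\label{chain}
q(x)\le Ch^{1-n}Q(x,\tfrac h4)\le Ch^{1-n}Q(x,\tfrac{3r}4)
\le Ch^{1-n}r^{-1}\|\psi\|^2_{L^2(B_r(x))},
\end{equation}
which is the lemma.
\end{proof}

\section{Proofs of global $L^p$ restriction estimates}\label{sec:global}

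\begin{proof}[\textbf{Proof of Theorem \ref{thm:avg}}]
The interior of $X$ contains $J$ disjoint balls of radius $cJ^{-1/n}$, so
$\la_J\le CJ^{2/n}$ by the min-max principle. Integrating \eqref{E3} over
$\Sigma$ then gives
\[
\sum_{j\le J}\|\psi_j\|^2_{L^2(\Sigma)}\le CJ .
\]
By Chebyshev's inequality, the indices with $\|\psi_j\|_{L^2(\Sigma)}>A$ have
upper density at most $C/A^2$, for every $A>0$. Since $\omega_j\to\infty$, the
set $S=\{j:\|\psi_j\|_{L^2(\Sigma)}\le\omega_j\}$ has full density.

Under \eqref{mass}, Lemma \ref{lem:sup} with $F=\Sigma$ gives
$\|\psi_j\|_{L^\infty(\Sigma)}\le CK^{1/2}(r^2\la_j)^{\frac{n-1}4}$. The
theorem now follows from
\[
\|\psi_j\|_{L^p(\Sigma)}\le
\|\psi_j\|_{L^2(\Sigma)}^{2/p}\,\|\psi_j\|_{L^\infty(\Sigma)}^{1-2/p}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proofs of Theorems \ref{thm:neg} and \ref{thm:erg}}]
In both settings \eqref{massj} holds for some radii $r_j\to0$ with
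$r_j\ge\la_j^{-1/2}$ for large $j$. In negative curvature this is (QE2). In the
ergodic case we argue as in \cite[Lemma 3.2]{He}. Fix $r=1/m$ and cover $X$ by
finitely many balls $B_r(x_i)$. Every ball $B_r(x)$ lies in some $B_{2r}(x_i)$.
So by (QE1) there is $J_m$ such that
$\sup_x\|\psi_j\|^2_{L^2(B_r(x))}\le Kr^n$ for all $j\ge J_m$ in $S_0$, with $K$
independent of $m$. Take the $J_m$ strictly increasing with $\la_{J_m}\ge m^2$,
and put $r_j=1/m$ for $J_m\le j<J_{m+1}$.

Apply Theorem \ref{thm:avg} with $\omega_j=1+|\log r_j|$ for large $j$.
Intersect the resulting set with $S_0$ and discard finitely many indices. Let
$\alpha=\frac{n-1}4-\frac k{2p}$. Since $k\le n-1$ and $r_j^2\la_j\ge1$, along
this set we have
\begin{equation}\label{final}
\|\psi_j\|_{L^p(\Sigma)}\le C\,(1+|\log r_j|)\,r_j^{2\alpha}\la_j^{\alpha},
\qquad 2\le p\le\infty .
\end{equation}
Now $\delta=\alpha$, except when $k=n-1$ and $p<\frac{2n}{n-1}$. In that case
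\[
\delta-\alpha=\tfrac n4\big(\tfrac1p-\tfrac{n-1}{2n}\big)>0,\qquad
\tilde\delta-\alpha=\tfrac n6\big(\tfrac1p-\tfrac{n-1}{2n}\big)>0 .
\]
So in \eqref{final} we may replace $\la_j^\alpha$ by $\la_j^\delta$, or by
$\la_j^{\tilde\delta}$ where that is defined.

Theorem \ref{thm:neg} follows on choosing $\kappa$ with
$\frac{n-1}2(\frac1{2n}-\kappa)<\epsilon$. Theorem \ref{thm:erg} follows
because $(1+|\log r_j|)r_j^{2\alpha}\to0$ when $\alpha>0$. If $\alpha=0$, then
$(k,p)=(n-1,2)$ and $\delta=\frac18$, while the right side of \eqref{final} is
$O(\log\la_j)$.
\end{proof}

\section{Improved sup norms up to the boundary}\label{sec:bdry}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:sup} for general $F$}]
In view of \eqref{chain}, it suffices to prove \eqref{mono} without the
restriction $t\le d(x,\partial X)$. We use the obvious fact that
\begin{equation}\label{triv}
Q(x,s)\le4Q(x',t)\qquad\text{if }B_s(x)\subset B_t(x')\text{ and }t\le4s .
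\end{equation}

First let $x$ lie in a compact subset of $\partial X\setminus\mathcal S$. Take
boundary normal coordinates $y$ centered at $x$, so that $X=\{y_n\ge0\}$ and
$g_{ij}=\delta_{ij}+O(|y|)$. Then \eqref{V} holds for
$Z=\sum y_i\partial_{y_i}$. Since $Z$ is tangent to $\partial X$, the normal
component of $V$ on $\partial X$ is
\[
h^2\big(2Z\psi+(n-1)\psi\big)\,\partial_\nu\psi ,
\]
which vanishes under either boundary condition. Moreover $|Z|/|y|$ and
$\big|\nabla|y|\big|$ are both $1+O(|y|)$. So the divergence theorem on
$D_\rho=\{|y|<\rho,\ y_n\ge0\}$ and the coarea formula give \eqref{ODE} for
$E(\rho)=\int_{D_\rho}q$. If $t>4s$, then
$B_s(x)\subset D_{2s}\subset D_{t/2}\subset B_t(x)$, and \eqref{mono} follows.
If $t\le4s$, it follows from \eqref{triv}.

Now let $x\in F$ with $d=d(x,\partial X)<t$, and let $x'$ be a nearest boundary
point. For small $r^*$, these points $x'$ stay in a compact subset of
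$\partial X\setminus\mathcal S$. By the interior case we may assume that
$s\ge d$, and by \eqref{triv} that $t>4s$. Then $B_s(x)\subset B_{2s}(x')$ and
$B_{t/2}(x')\subset B_t(x)$, so
\[
Q(x,s)\le4Q(x',2s)\le CQ(x',t/2)\le CQ(x,t).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:sup}}]
Take $S=S_0$ and $r_j\to0$ as in Section \ref{sec:global}, and let
$F_m=\{x\in X:d(x,\mathcal S)\ge1/m\}$. Lemma \ref{lem:sup} and \eqref{massj}
give
\[
\la_j^{-\frac{n-1}4}\sup_{F_m}\big(|\psi_j|+\la_j^{-\frac12}|\nabla\psi_j|\big)
\le C_mr_j^{\frac{n-1}2}\le\frac1m
\]
for all $j\in S$ from some index $J'_m$ on. Take the $J'_m$ strictly
increasing, and put $\varepsilon_j=1/m$ for $J'_m\le j<J'_{m+1}$.
\end{proof}

\section{$L^p$ restrictions from spectral cluster estimates}\label{sec:cutoff}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cond}}]
Fix an integer $N\ge\max\{n,\delta\}$. We work on $Y$, write $\|\cdot\|$ for
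the norm of $L^2(Y)$, and put $\|v\|_{(m)}=\sum_{l\le m}h^l\|\nabla^lv\|$. We
claim that every smooth $u$ in the domain of $\Delta^{N+1}$ satisfies
\begin{equation}\label{quasi}
\|u\|_{L^p(\Sigma)}\le Cr^{-\frac12}\la^\delta
\big(\|u\|_{(2N)}+rh\|(\Delta-\la)u\|_{(2N)}\big).
\end{equation}
For integers $m\ge0$, let $P_m$ be the spectral projection of $\sqrt\Delta$ to
$[m,m+1)$, and let $w=(1+h^2\Delta)^Nu$. By \eqref{cluster}, and since $P_0$
has finite rank,
\[
\|P_mu\|_{L^p(\Sigma)}\le C(1+m^2)^\delta\|P_mu\|\le C\la^\delta\|P_mw\| .
\]
The series $\sum P_mu$ converges uniformly to $u$, because $N\ge n$. The
weights $a_m=1+r|m-\sqrt\la|$ satisfy $\sum a_m^{-2}\le C/r$, and
$a_m\le2+rh|s^2-\la|$ for $s\in[m,m+1)$. So Cauchy--Schwarz gives
\[
\sum_m\|P_mw\|\le Cr^{-\frac12}\big(\|w\|+rh\|(\Delta-\la)w\|\big),
\]
which proves \eqref{quasi}.

Fix a smooth function $\theta$ equal to $1$ on $(-\infty,0.6]$ and to $0$ on
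$[0.7,\infty)$. Let $\chi=\theta(|y|/r)$ in normal coordinates at $x$, or in
boundary normal coordinates if $\Sigma\subset\partial X$. Then $u=\chi\psi$
equals $\psi$ on $B_{r/2}(x)$ and is supported in $B_{3r/4}(x)$, and
\[
f:=(\Delta-\la)u=\psi\,\Delta\chi-2\langle\nabla\chi,\nabla\psi\rangle .
\]
Since $|\nabla^l\chi|\le C_lr^{-l}$ and $h\le r$, the Leibniz rule and
\eqref{E2} give
\begin{equation}\label{cut}
\|u\|_{(m)}+rh\|f\|_{(m)}\le C_m\|\psi\|_{L^2(B_r(x))}\qquad\text{for every }m .
\end{equation}
If $\Sigma$ is interior and $r^*<d(\Sigma,\partial X)$, then
$u\in C_c^\infty(X\setminus\partial X)$. So $u$ is in the domain of
$\Delta^{N+1}$ for either choice of $Y$, and \eqref{quasi} and \eqref{cut}
prove \eqref{localLp}.

If $\Sigma\subset\partial X$, only the Neumann case needs proof. Here
$\partial_\nu u=0$, and we correct the higher normal derivatives of $u$. In
collar coordinates $(z,t)$, with $t=d(\cdot,\partial X)$, we have
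$\Delta=-\partial_t^2+b\,\partial_t+\Delta_t$, where $b$ is smooth and
$\Delta_t$ differentiates only in $z$. Suppose that $f=a(z)t^i+O(t^{i+1})$, as
is initially the case with $i=0$. Add to $u$ the function
\[
v=\frac{a(z)\,t^{i+2}}{(i+1)(i+2)}\,\theta(t/h).
\]
This leaves $u$ and $\partial_\nu u$ unchanged on $\partial X$, and the new $f$
is $O(t^{i+1})$. The trace inequality
$h^{1/2}\|\cdot\|_{L^2(\partial X)}\le C\|\cdot\|_{(1)}$, applied to the
tangential derivatives of $\partial_t^if$, gives
\[
\|v\|_{(m)}\le C_mh^2\|f\|_{(m+i+1)}\le C_m\frac hr\|\psi\|_{L^2(B_r(x))}.
\]
As $\|(\Delta-\la)v\|_{(m)}\le C_mh^{-2}\|v\|_{(m+2)}$, the bounds \eqref{cut}
persist. After $2N$ steps $f=O(t^{2N})$, so $f$ is in the domain of $\Delta^N$.
Since $\Delta u=\la u+f$, the function $u$ is then in the domain of
$\Delta^{N+1}$, and \eqref{localLp} follows as before.

Finally, $\Sigma$ is covered by $O(r^{-k})$ balls $B_{r/2}(x_i)$ with
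$x_i\in\Sigma$. So \eqref{localLp} and \eqref{mass} give
$\|\psi\|_{L^p(\Sigma)}\le Cr^{-\frac kp-\frac12}\la^\delta(Kr^n)^{\frac12}$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:unif}}]
Use Theorem \ref{thm:cond} with $Y=\tilde X$. For the first assertion take
$r=r^*$ and $K=(r^*)^{-n}$. For the second, take $S_0$ and $r_j$ as in Section
\ref{sec:global}. They do not depend on $\Sigma$ or $p$, and for large
$j\in S_0$ we get
\[
\|\psi_j\|_{L^p(\Sigma)}\le Cr_j^{\frac{n-1}2-\frac kp}\la_j^\delta .
\]
The exponent of $r_j$ is positive when $(k,p)\ne(n-1,2)$, so both conclusions
follow as in Section \ref{sec:global}.
\end{proof}

\begin{thebibliography}{ChSo}

\bibitem[BGT]{BGT} N. Burq, P. G\'erard and N. Tzvetkov, \emph{Restrictions of
the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. 138
(2007), 445--486.

\bibitem[ChSo]{ChSo} X. Chen and C. D. Sogge, \emph{A few endpoint geodesic
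restriction estimates for eigenfunctions}, Comm. Math. Phys. 329 (2014),
435--459.

\bibitem[CT]{CT} H. Christianson and J. A. Toth, \emph{Non-concentration
estimates for Laplace eigenfunctions on compact $C^\infty$ manifolds with
boundary}, arXiv:2412.17935.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \emph{Ergodicit\'e et fonctions
propres du laplacien}, Comm. Math. Phys. 102 (1985), 497--502.

\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski, \emph{Quantum ergodicity for
restrictions to hypersurfaces}, Nonlinearity 26 (2013), 35--52.

\bibitem[Gr]{Gr} D. Grieser, \emph{Uniform bounds for eigenfunctions of the
Laplacian on manifolds with boundary}, Comm. Partial Differential Equations 27
(2002), 1283--1299.

\bibitem[Han]{Han} X. Han, \emph{Small scale quantum ergodicity in negatively
curved manifolds}, Nonlinearity 28 (2015), 3263--3288.

\bibitem[He]{He} H. Hezari, \emph{Quantum ergodicity and $L^p$ norms of
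restrictions of eigenfunctions}, arXiv:1606.08066.

\bibitem[HR1]{HR1} H. Hezari and G. Rivi\`ere, \emph{$L^p$ norms, nodal sets,
and quantum ergodicity}, Adv. Math. 290 (2016), 938--966.

\bibitem[HR2]{HR2} H. Hezari and G. Rivi\`ere, \emph{Equidistribution of toral
eigenfunctions along hypersurfaces}, arXiv:1801.07858.

\bibitem[Hu]{Hu} R. Hu, \emph{$L^p$ norm estimates of eigenfunctions restricted
to submanifolds}, Forum Math. 21 (2009), 1021--1052.

\bibitem[ML]{ML} C. S. Morawetz and D. Ludwig, \emph{An inequality for the
reduced wave operator and the justification of geometrical optics}, Comm. Pure
Appl. Math. 21 (1968), 187--203.

\bibitem[PV]{PV} B. Perthame and L. Vega, \emph{Morrey--Campanato estimates for
Helmholtz equations}, J. Funct. Anal. 164 (1999), 340--355.

\bibitem[Sh]{Sh} A. I. Shnirelman, \emph{Ergodic properties of eigenfunctions},
Uspekhi Mat. Nauk 29 (1974), 181--182.

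\bibitem[So02]{So02} C. D. Sogge, \emph{Eigenfunction and Bochner Riesz
estimates on manifolds with boundary}, Math. Res. Lett. 9 (2002), 205--216.

\bibitem[So16]{So16} C. D. Sogge, \emph{Localized $L^p$-estimates of
eigenfunctions: a note on an article of Hezari and Rivi\`ere}, Adv. Math. 289
(2016), 384--396.

\bibitem[Ta]{Ta} M. E. Taylor, \emph{Partial Differential Equations I}, 2nd
ed., Springer, 2011.

\bibitem[WZ]{WZ} X. Wang and C. Zhang, \emph{Endpoint eigenfunction restriction
estimates in codimension two}, arXiv:2609.18290.

\bibitem[Xu]{Xu} X. Xu, \emph{Gradient estimates for the eigenfunctions on
compact manifolds with boundary and H\"ormander multiplier theorem}, Forum
Math. 21 (2009), 455--476.

\bibitem[Ze]{Ze} S. Zelditch, \emph{Uniform distribution of eigenfunctions on
compact hyperbolic surfaces}, Duke Math. J. 55 (1987), 919--941.

\bibitem[ZZ]{ZZ} S. Zelditch and M. Zworski, \emph{Ergodicity of eigenfunctions
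for ergodic billiards}, Comm. Math. Phys. 175 (1996), 673--682.

\end{thebibliography}

\end{document}
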